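\documentclass{article}
\title{A short proof of the heat kernel estimates on spaces with varying dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape (\roman*)}}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{e^{-\rho(x,y)^2/t}}
\newcommand{\ex}{e^{-|x|_{\rho}^2/t}}
\newcommand{\exy}{e^{-(|x|_{\rho}+|y|_{\rho})^2/t}}
\newcommand{\ee}{e^{-|x-y|^2/t}}
\newcommand{\lx}{\langle x\rangle}
\newcommand{\ly}{\langle y\rangle}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ooi's two-sided heat kernel estimates for Brownian motion on two Euclidean ends of arbitrary dimensions joined at one point. The small time theorem and the four large time theorems are read off from one formula, which is proved for all times and all dimensions by the same argument. The proof combines optional stopping for ordinary Brownian motion with two renewal identities at the junction. It quotes no earlier estimate of a heat kernel or a hitting time. We also correct three formulas in the original statements.
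\end{abstract}

\section{Introduction}\label{intro}
Two-sided Gaussian bounds for a heat kernel go together with volume doubling and the Poincar\'e inequality. One of the simplest ways to leave this framework is to join two Euclidean spaces of different dimensions. Z.-Q. Chen and S. Lou \cite{CL} constructed Brownian motion on a plane with a half-line attached and found sharp bounds for its heat kernel. T. Ooi \cite{O} treated arbitrary dimensions, with separate arguments for small time and for large time, the latter depending on which ends are recurrent. In this paper we obtain all of these estimates at once.

Fix integers $d\geq d'\geq 1$ and constants $\varepsilon,\varepsilon',p>0$. Put $\R^n_{\varepsilon}:=\{x\in\R^n : |x|>\varepsilon\}$ for $n\geq2$ and $\R^1_\varepsilon:=\R_+:=(0,\infty)$. The two \emph{ends} are $E_1:=\R^d_{\varepsilon}$ and $E_2:=\R^{d'}_{\varepsilon'}$, and we write $(d_1,\varepsilon_1):=(d,\varepsilon)$, $(d_2,\varepsilon_2):=(d',\varepsilon')$. The space $E:=E_1\cup E_2\cup\{a^*\}$ is obtained by collapsing the boundaries of both ends to one point $a^*$. The measure $m=m_p$ is Lebesgue measure on $E_1$, is $p$ times Lebesgue measure on $E_2$, and does not charge $a^*$. Let $|x|_\rho$ be the Euclidean distance from $x$ to the boundary of its end, let $|a^*|_\rho:=0$, and set
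$$\rho(x,y):=(|x|_\rho+|y|_\rho)\wedge|x-y|,$$
where $|x-y|:=\infty$ unless $x$ and $y$ lie in the same end.

\begin{Def}[\cite{CL,O}]\label{def}
Brownian motion with varying dimension (BMVD) is an $m$-symmetric diffusion $X$ on $E$ which is not killed at $a^*$, and whose part process on each end is standard Brownian motion killed on leaving that end.
\end{Def}

We work directly from this definition. The heat kernel $p(t,x,y)$ is the continuous transition density of $X$ with respect to $m$; it is constructed in Proposition \ref{renewal}. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive multiplicative constants, and also positive constants in the exponents of Gaussian factors such as $\e$. These constants may differ between the upper and the lower bound. They depend only on $d,d',\varepsilon,\varepsilon',p$, and on $T$ when it appears.

For $i=1,2$ define
\begin{gather*}
h_i(r):=\int_0^r(1+s/\varepsilon_i)^{1-d_i}\,ds,\qquad V_i(r):=\frac{r}{h_i'(r)},\qquad R(t):=h_1(\sqrt t)\wedge h_2(\sqrt t),\\
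\omega_i(t):=\frac{R(t)}{h_i(\sqrt t)},\qquad \alpha(t):=\frac{\omega_1(t)^2}{V_1(\sqrt t)}+\frac{\omega_2(t)^2}{V_2(\sqrt t)},
\end{gather*}
and for $x\in E_i\cup\{a^*\}$ define
$$\theta_t(x):=\frac{h_i(|x|_\rho)}{h_i(|x|_\rho+\sqrt t)},\qquad \psi_t(x):=1-\theta_t(x).$$
Thus $\theta_t(x)$ is the probability that, starting from $x$, the distance to $a^*$ increases by $\sqrt t$ before it vanishes. Our main formula is the following.

\begin{Thm}[{\bf Estimates for all time}]\label{all}
For $t>0$, $x\in E_i\cup\{a^*\}$ and $y\in E_j\cup\{a^*\}$,
\begin{equation}\label{eq:all}
p(t,x,y)\asymp\frac{\theta_t(x)\theta_t(y)}{t^{d_i/2}}\ee+J\,\exy,
\end{equation}
where the first term vanishes unless $x$ and $y$ lie in the same end, and
$$J:=\alpha(t)\psi_t(x)\psi_t(y)+\frac{\omega_i(t)}{V_i(\sqrt t)}\theta_t(x)\psi_t(y)+\frac{\omega_j(t)}{V_j(\sqrt t)}\psi_t(x)\theta_t(y).$$
\end{Thm}

It is proved in Section \ref{allsec}. Inserting the explicit functions $h_i$ gives the next five theorems, which are Theorems 1.3--1.7 of \cite{O} with the corrections listed in Remark \ref{corr}.

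\begin{Thm}[{\bf Small time estimates}]\label{small}
Fix $T\geq1$ and let $0<t\leq T$.
\begin{enumerate}
\item Let $x,y$ lie in the same end, of dimension $n\in\{d,d'\}$. If $|x|_\rho\vee|y|_\rho\leq1$, then
$$p(t,x,y)\asymp\frac{1}{\sqrt t}\e+\frac{1}{t^{n/2}}\Big(1\wedge\frac{|x|_\rho}{\sqrt t}\Big)\Big(1\wedge\frac{|y|_\rho}{\sqrt t}\Big)\ee.$$
If $|x|_\rho\vee|y|_\rho>1$, then $p(t,x,y)\asymp t^{-n/2}\e$.
\item If $x\in E_1\cup\{a^*\}$ and $y\in E_2\cup\{a^*\}$, then $p(t,x,y)\asymp t^{-1/2}\e$.
\end{enumerate}
\end{Thm}

In the large time theorems, $T$ is a sufficiently large constant. We put $\lx:=|x|$ on an end of dimension at least $2$, $\lx:=1\vee|x|$ on $\R_+$, and $\langle a^*\rangle:=1$. In all cases $\lx\asymp1+|x|_\rho$.

\begin{Thm}[{\bf Large time estimates I}]\label{L1}
Let $d\geq3$, $d'=1$ and $t\geq T$.
\begin{enumerate}
\item If $x,y\in\R_+$, then $\displaystyle p(t,x,y)\asymp\frac{\lx\ly}{\sqrt t(\lx+\sqrt t)(\ly+\sqrt t)}\e$.
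\item If $x,y\in E_1$, then $\displaystyle p(t,x,y)\asymp\frac{\exy}{t^{3/2}\lx^{d-2}\ly^{d-2}}+\frac{\e}{t^{d/2}}$.
\item If $x\in\R_+\cup\{a^*\}$ and $y\in E_1\cup\{a^*\}$, or $x,y\in\R_+$ and $|y|_\rho\leq1$, or $x,y\in E_1$ and $|x|_\rho\leq1$, then
$$p(t,x,y)\asymp\Big(\frac1{t^{d/2}}+\frac{\lx}{t^{3/2}\ly^{d-2}}\Big)\e.$$
\end{enumerate}
\end{Thm}

\begin{Thm}[{\bf Large time estimates II}]\label{L2}
Let $d=d'=2$ and $t\geq T$, and put $U_t(x):=\frac1{\log(t+\lx)}+\big(1-\frac{\log\lx}{\log\sqrt t}\big)_+$.
\begin{enumerate}
\item If $x,y$ lie in the same end, then $p(t,x,y)\asymp t^{-1}\e$.
\item If $x\in E_1\cup\{a^*\}$ and $y\in E_2\cup\{a^*\}$, then
$$p(t,x,y)\asymp\frac1t\Big(U_t(x)U_t(y)+\frac{U_t(x)\log\ly}{\log(1+t\ly)}+\frac{U_t(y)\log\lx}{\log(1+t\lx)}\Big)\e.$$
\end{enumerate}
\end{Thm}

\begin{Thm}[{\bf Large time estimates III}]\label{L3}
Let $d\geq3$, $d'=2$ and $t\geq T$, and put $H_t(y):=\frac1{(\log(1+\ly))^2}+\big(\frac1{2\log(1+\ly)}-\frac1{\log t}\big)_+$.
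\begin{enumerate}
\item If $x,y\in E_1$, then $\displaystyle p(t,x,y)\asymp\frac{\exy}{t(\log t)^2\lx^{d-2}\ly^{d-2}}+\frac{\e}{t^{d/2}}$.
\item If $x,y\in E_2$, then $\displaystyle p(t,x,y)\asymp\frac{\log(1+\lx)\log(1+\ly)}{t\log(1+t\lx)\log(1+t\ly)}\e$.
\item If $x\in E_1\cup\{a^*\}$ and $y\in E_2\cup\{a^*\}$, then
$$p(t,x,y)\asymp\log(1+\ly)\Big(\frac1{t(\log t)^2\lx^{d-2}}+\frac{H_t(y)}{t^{d/2}}\Big)\e.$$
\end{enumerate}
\end{Thm}

\begin{Thm}[{\bf Large time estimates IV}]\label{L4}
Let $d\geq d'\geq3$ and $t\geq T$.
\begin{enumerate}
\item If $x,y\in E_2$, then $p(t,x,y)\asymp t^{-d'/2}\e$.
\item If $x,y\in E_1$, then
$$p(t,x,y)\asymp\frac{\exy}{t^{d'/2}\lx^{d-2}\ly^{d-2}}+\frac{\e}{t^{d/2}}.$$
In particular, $p(t,x,y)\asymp t^{-d'/2}\e$ when $|x|_\rho\vee|y|_\rho\leq1$.
\item If $x\in E_1\cup\{a^*\}$ and $y\in E_2\cup\{a^*\}$, then
$$p(t,x,y)\asymp\Big(\frac1{t^{d'/2}\lx^{d-2}}+\frac1{t^{d/2}\ly^{d'-2}}\Big)\e.$$
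\end{enumerate}
\end{Thm}

Theorem \ref{small} is deduced in Section \ref{smallsec}, and Theorems \ref{L1}--\ref{L4} in Section \ref{largesec}.

\begin{Rem}\label{corr}
Three formulas differ from those printed in the arXiv version of \cite{O}.
\begin{enumerate}[label=(\alph*)]
\item Theorem \ref{L1}(iii) is printed with $|\cdot|$ in place of $\langle\cdot\rangle$. That expression is unbounded as $y\to0$ in $\R_+$, so the truncation is needed.
\item Theorem \ref{L3}(iii) is printed without the factor $\log(1+\ly)$. That version contradicts part (ii). Indeed, for $|y|=\sqrt t$ and $x\to a^*$, part (ii) gives the order $1/(t\log t)$, while the printed (iii) gives $1/(t(\log t)^2)$.
\item Theorem \ref{L4}(iii) is printed with $|y|^{d-2}$. The correct exponent $d'-2$ appears in \cite[Proposition 5.3]{O}.
\end{enumerate}
\end{Rem}

We now compare the proof with earlier work. For small time, \cite{CL,O} study a stochastic differential equation with local time for the signed radial process. For large time, \cite{O} uses Nash and relative Faber--Krahn inequalities, Doob's transform, the hitting estimates of \cite{BMR,GSh}, and the heat kernel bounds on connected sums of manifolds due to Grigor'yan, Ishiwata and Saloff-Coste \cite{GSc,GIS}. The method of \cite{GSc} has recently been extended to glued graphs in \cite{DS}. We need none of these tools. Besides basic facts on Brownian motion and symmetric semigroups, we use one textbook result on Laplace transforms, stated before Proposition \ref{renewal}.

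Several ingredients are borrowed. Splitting paths at $a^*$ is the starting point of \cite{CL,O}, and the three terms of $J$ correspond to those in the gluing formula \cite[Theorem 3.5]{GSc}. The resolvent formula \eqref{eq:res} is that of a one-point extension \cite{FT,CF}. Proposition \ref{killed} and Lemma \ref{hit} are known \cite{GSe,Z,GyS,BMR,GSh}, and we give short direct proofs. A quantity comparable to $\alpha(t)$ occurs as an upper bound on parabolic connected sums \cite{GIS2}. Differentiating a Laplace transform, as we do in \eqref{eq:ren}, is a familiar device of renewal theory, and the derivative of the resolvent is used in \cite{GIS}. The main saving is Proposition \ref{diag}, where the two identities \eqref{eq:ren} give the order of $p(t,a^*,a^*)$ with no distinction between recurrent and transient ends.

\section{Preliminary}\label{pre}
We first look at a single end $D$ of dimension $n$, and drop the index $i$. The function $h$ is increasing and concave, $h(0)=0$, $h'(0)=1$, and $h(|x|_\rho)$ is harmonic in $D$. For $0<r\leq s$,
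\begin{equation}\label{eq:scale}
\frac{h(s)}{h(r)}\leq\frac sr,\qquad 1\leq\frac{g(s)}{g(r)}\leq\Big(\frac sr\Big)^n\quad\text{for }g\in\{h,1/h',V\}.
\end{equation}
In particular, $\theta_t(x)\geq1/2$ if $|x|_\rho\geq\sqrt t$. Also, $\psi_t(x)$ is a nonnegative, nondecreasing and concave function of $\sqrt t$. Hence each of $\theta_t,\psi_t,R,\omega_i,\alpha$ changes by a bounded factor when $t$ is multiplied by a constant. We use this without further comment.

We write $A\approx B$ if $A\leq C(1+z)^CB$ and $B\leq C(1+z)^CA$, where $z=(|x|_\rho+|y|_\rho)/\sqrt t$, or $z=|x|_\rho/\sqrt t$ if only $x$ is involved. Then $Ae^{-z^2}\asymp Be^{-z^2}$.

\begin{Lem}\label{merge}
If $x,y\in D$, $t>0$ and $\theta_t(x)\theta_t(y)\leq b\leq1$, then
$$\theta_t(x)\theta_t(y)\ee+b\,\exy\asymp b\,\e.$$
\end{Lem}
\begin{proof}
The upper bound is clear. If $|x|_\rho\wedge|y|_\rho>\sqrt t$, both coefficients on the left are at least $b/4$. Otherwise the second term suffices, because
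\begin{equation}\label{eq:near}
\rho(x,y)\leq|x|_\rho+|y|_\rho\leq\rho(x,y)+2(|x|_\rho\wedge|y|_\rho).\qedhere
\end{equation}
\end{proof}

Let $B$ be Brownian motion in $\R^n$, $\sigma$ its exit time from $D$, and $q(t,x,y)$ the transition density of $B$ killed at $\sigma$.

\begin{Prop}\label{killed}
For $t>0$ and $x,y\in D$, we have $q(t,x,y)\asymp\theta_t(x)\theta_t(y)\,t^{-n/2}\ee$.
\end{Prop}
\begin{proof}
Let $\tau$ be the exit time from the shell $\{z\in D:|z|_\rho<|x|_\rho+\sqrt t\}$. Since $h(|z|_\rho)$ is harmonic and $\frac12\Delta|z|_\rho^2\geq1$, optional stopping gives
\begin{equation}\label{eq:stop}
\PP_x(\tau<\sigma)=\theta_t(x),\qquad \EE_x\tau\leq(|x|_\rho+\sqrt t)^2\theta_t(x).
\end{equation}
It follows that $\EE_x[\sigma\wedge t]\leq5t\theta_t(x)$. Indeed, for $|x|_\rho<\sqrt t$ use $\sigma\wedge t\leq\tau+t{\bf 1}_{\{\tau<\sigma\}}$, and otherwise use $\theta_t(x)\geq1/2$.

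\emph{Upper bound.} Consider the Gaussian mixture of exponential martingales (cf.\ \cite{RS})
$$M_s:=(1+s/t)^{-n/2}\exp\Big(\frac{|B_s-x|^2}{2(t+s)}\Big).$$
By It\^o's formula it is a positive local martingale, so $\EE_xM_{\sigma\wedge t}\leq1$. As $M_s\geq1-ns/t$,
$$\EE_x[M_t;\sigma>t]\leq1-\EE_x[1-n\sigma/t;\,\sigma\leq t]\leq\frac nt\,\EE_x[\sigma\wedge t]\leq5n\theta_t(x).$$
In other words, $\int_Dq(t,x,z)e^{|x-z|^2/4t}dz\leq C\theta_t(x)$. Moreover,
$$q(t,z,w)\leq t^{-n/2}e^{-|z-w|^2/4t}\leq t^{-n/2}e^{-|x-y|^2/12t}\,e^{|x-z|^2/4t}\,e^{|y-w|^2/4t}.$$
Integrating against $q(t,x,z)q(t,y,w)\,dz\,dw$ gives $q(3t,x,y)\leq C\theta_t(x)\theta_t(y)t^{-n/2}e^{-|x-y|^2/12t}$.

\emph{Lower bound.} Put $K:=8(n+1)$. We first show that
\begin{equation}\label{eq:int}
q(s,x,y)\gtrsim t^{-n/2}\ee\qquad\text{if }|x|_\rho\wedge|y|_\rho\geq\sqrt t\text{ and }Kt\leq s\leq3Kt.
\end{equation}
Let $\ell:[0,s]\to\R^n$ be the linear path from $x$ to $y$. Replacing a chord by an arc if necessary, we get a path $\gamma:[0,s]\to\{z\in D:|z|_\rho\geq\sqrt t\}$ from $x$ to $y$, of constant speed and of length at most $\frac\pi2|x-y|$. Let $\beta$ be the Brownian bridge from $0$ to $0$ on $[0,s]$. The Cameron--Martin formula, the symmetry of $\beta$ and Jensen's inequality give the usual tube estimate
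$$\PP\big(\|\ell+\beta-\gamma\|_\infty<\sqrt t\big)\geq e^{-\frac12\int_0^s|\gamma'-\ell'|^2}\,\PP\big(\|\beta\|_\infty<\sqrt t\big)\gtrsim\ee.$$
On the event on the left, the bridge $\ell+\beta$ stays in $D$. Multiplying by the free heat kernel proves \eqref{eq:int}.

Now let $|x|_\rho<\sqrt t$ and $A:=\{\tau<\sigma,\ \tau\leq Kt,\ |B_\tau-x|^2\leq Kt\}$. Since $\EE_x|B_\tau-x|^2=n\EE_x\tau$, Markov's inequality and \eqref{eq:stop} give $\PP_x(A)\geq\theta_t(x)/2$. On $A$ we have $|B_\tau|_\rho\geq\sqrt t$, and by the strong Markov property
$$q(s,x,y)\geq\EE_x[q(s-\tau,B_\tau,y);A].$$
For $2Kt\leq s\leq3Kt$, this removes the restriction on $x$ from \eqref{eq:int} at the cost of a factor $\theta_t(x)$. As $q$ is symmetric, the same step then removes the restriction on $y$, for $s=3Kt$, at the cost of a factor $\theta_t(y)$.
\end{proof}

\begin{Lem}\label{hit}
For $x\in D$, the function $F_x(t):=\PP_x(\sigma\leq t)$ has a derivative $f_x(t)$ which is continuous in $(t,x)$. For all $t>0$,
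$$f_x(t)\asymp\frac{\theta_t(x)}{h(\sqrt t)V(\sqrt t)}\ex,\qquad F_x(t)\asymp\psi_t(x)\ex.$$
\end{Lem}
\begin{proof}
Put $r:=|x|_\rho$. The kernel $q$ is smooth up to the boundary, and Green's formula gives $f_x(t)=\frac12\int_{\partial D}\partial_{\bf n}q(t,x,z)\,dS(z)$, with ${\bf n}$ the inward normal. Dividing by $|y|_\rho$ in Proposition \ref{killed} and letting $y\to z$ along the normal, we get
$$\partial_{\bf n}q(t,x,z)\asymp\frac{\theta_t(x)}{h(\sqrt t)}\,t^{-n/2}e^{-|x-z|^2/t}.$$
If $x_0$ is the boundary point nearest to $x$, then $|x-z|\asymp r+|x_0-z|$. The estimate of $f_x$ follows, since
$$t^{-n/2}\int_{\partial D}e^{-|x_0-z|^2/t}dS(z)\asymp t^{-n/2}(1\wedge\sqrt t)^{n-1}\asymp1/V(\sqrt t).$$

By \eqref{eq:scale},
$$\partial_s\psi_s(x)=\frac{\theta_s(x)\,h'(r+\sqrt s)}{2\sqrt s\,h(r+\sqrt s)}\approx\frac{\theta_s(x)}{h(\sqrt s)V(\sqrt s)},$$
so $f_x(s)\asymp e^{-r^2/s}\partial_s\psi_s(x)$. Integration gives the upper bound for $F_x$. For the lower bound put $s_0:=(t\wedge r^2)/4$. For $s\leq r^2$ we have $\partial_s\psi_s(x)\asymp s^{-1/2}h'(r)/h(r)$, whence $\psi_{s_0}(x)\asymp\psi_{4s_0}(x)-\psi_{s_0}(x)\leq\psi_t(x)-\psi_{s_0}(x)$. Therefore
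\[F_x(t)\gtrsim e^{-r^2/s_0}\big(\psi_t(x)-\psi_{s_0}(x)\big)\gtrsim e^{-r^2/t}\psi_t(x).\qedhere\]
\end{proof}

We return to $X$. From now on $\sigma:=\inf\{t\geq0:X_t=a^*\}$, and $\mu_x$ is the law of $\sigma$ under $\PP_x$, restricted to $[0,\infty)$. Thus $\mu_{a^*}=\delta_0$, and the estimates of Lemma \ref{hit} hold at $a^*$ with $f_{a^*}:=0$ and $F_{a^*}:=1$. Let $P^0_t$, $G^0_\lambda$ and $p^0(t,x,y)$ be the semigroup, the resolvent and the $m$-density of $X$ killed at $\sigma$. The kernel $p^0$ is a constant multiple of $q$ when $x,y$ lie in the same end, and is zero otherwise. By the estimates above, $p^0(t,x,y)$, $f_x(t)$ and $F_x(t)=1-P_t^01(x)$ are continuous in $t>0$ and $x,y\in E$. Set
$$\kappa(t):=\int_Ef_x(t)\,m(dx),\qquad\nu(t):=\int_Ef_x(t/2)^2\,m(dx).$$
The radial volume element of an end is a constant times $dr/h'(r)$. So \eqref{eq:scale} gives $\int_D\theta_t(x)^k\ex dx\asymp V(\sqrt t)$ for $k=1,2$, the lower bound coming from $\sqrt t\leq|x|_\rho\leq2\sqrt t$. Lemma \ref{hit} now yields
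\begin{equation}\label{eq:kn}
\kappa(t)\asymp\sum_{i=1}^2\frac1{h_i(\sqrt t)}\asymp\frac1{R(t)},\qquad\nu(t)\asymp\sum_{i=1}^2\frac1{h_i(\sqrt t)^2V_i(\sqrt t)}=\frac{\alpha(t)}{R(t)^2}.
\end{equation}

We write $*$ for convolution on $[0,\infty)$ and $\widehat{g}$ for the Laplace transform of $g$. The reciprocal of a nonzero complete Bernstein function is a Stieltjes function \cite[Theorem 7.3]{SSV}. We use this in the following form.
\begin{quote}
\emph{Let $k\geq0$ and let $\nu$ be completely monotone. If $\Phi(\lambda)=k+\int_0^\infty(1-e^{-\lambda t})\nu(t)dt$ is finite and unbounded on $(0,\infty)$, then $1/\Phi=\widehat u$ for a completely monotone function $u$.}
\end{quote}

\begin{Prop}\label{renewal}
We have $\kappa'=-\nu$, and $\nu$ is nonincreasing. There is a continuous nonincreasing function $u\geq0$ on $(0,\infty)$ such that, for all $t>0$,
\begin{equation}\label{eq:ren}
(u*\kappa)(t)=1,\qquad t\,u(t)=\int_0^ts\,\nu(s)\,(u*u)(t-s)\,ds,
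\end{equation}
and $X$ has the continuous transition density
\begin{equation}\label{eq:dec}
p(t,x,y)=p^0(t,x,y)+(\mu_x*u*\mu_y)(t).
\end{equation}
In particular, $u(t)=p(t,a^*,a^*)$.
\end{Prop}
\begin{proof}
Regard $f(t):x\mapsto f_x(t)$ as an element of $L^2(m)$. The Markov property gives $f(s+t)=P^0_tf(s)$, so by symmetry $(f(s),f(t))=\nu(s+t)$. As $\nu(2s+t)=(P^0_tf(s),f(s))$ for every $s>0$, the spectral theorem shows that $\nu$ is completely monotone. Also
$$\kappa(s)-\kappa(s+t)=(f(s),1-P_t^01)=\int_0^t(f(s),f(v))\,dv=\int_s^{s+t}\nu(v)\,dv.$$
Hence $\kappa'=-\nu$ and
$$\Phi(\lambda):=\lambda\widehat\kappa(\lambda)=\kappa(\infty)+\int_0^\infty(1-e^{-\lambda t})\nu(t)\,dt.$$
This is finite and unbounded, since $\kappa(t)\asymp t^{-1/2}$ for $t\leq1$. So $1/\Phi=\widehat u$ with $u$ completely monotone. Inverting the identities $\widehat u\,\widehat\kappa=1/\lambda$ and $-\widehat u\,'=\Phi'\,\widehat u^{\,2}$ gives \eqref{eq:ren}.

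The process $X$ has infinite lifetime. Indeed, it is killed nowhere in $E$, Brownian motion does not explode, and by the strong Markov property infinitely many passages from $\{|x|_\rho=1\}$ to $a^*$ take infinite time. Let $G_\lambda$ be its resolvent and $\phi_\lambda(x):=\EE_xe^{-\lambda\sigma}$. Then $\lambda G_\lambda1=1$, $\lambda G_\lambda^01=1-\phi_\lambda$ and $\lambda\int\phi_\lambda\,dm=\Phi(\lambda)$. For $0\leq g\in C_c(E)$, the strong Markov property gives $G_\lambda g=G^0_\lambda g+\phi_\lambda\,G_\lambda g(a^*)$. Integrating this against $\lambda\,dm$ and using symmetry, we find $(g,\phi_\lambda)=\Phi(\lambda)G_\lambda g(a^*)$. Thus
\begin{equation}\label{eq:res}
G_\lambda g(x)=G^0_\lambda g(x)+\int_E\phi_\lambda(x)\,\widehat u(\lambda)\,\phi_\lambda(y)\,g(y)\,m(dy).
\end{equation}
Since $t\mapsto\EE_xg(X_t)$ is continuous, Laplace inversion proves \eqref{eq:dec} once its right side is known to be continuous in $(t,x,y)$. To check this, split the convolution over $s_1+s_2+s_3=t$ by a continuous partition of unity in $(s_1,s_2,s_3)/t$ whose $k$-th member is supported in $\{s_k\geq t/4\}$. In the $k$-th piece, the jointly continuous density of the $k$-th factor is integrated against the other two factors. These are vaguely continuous in $(x,y)$, because $F_x(t)$ is continuous in $x$. So each piece is continuous.
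\end{proof}

\section{Estimate for all time}\label{allsec}
In this section we prove Theorem \ref{all}. Put $I(t):=\int_0^tu(s)\,ds$.

\begin{Prop}\label{diag}
For all $t>0$, we have $I(t)\asymp R(t)$ and $u(t)\asymp\alpha(t)$.
\end{Prop}
\begin{proof}
By \eqref{eq:scale}, $R(s)\geq\sqrt{s/t}\,R(t)$ for $s\leq t$. With $\kappa'=-\nu$ and \eqref{eq:kn}, this gives
\begin{equation}\label{eq:delta}
\int_0^{\delta t}s\,\nu(s)\,ds\leq\int_0^{\delta t}\kappa(s)\,ds\leq C\sqrt\delta\,\frac t{R(t)}\qquad(0<\delta\leq1).
\end{equation}
Since $u$ and $\kappa$ are nonincreasing, the first identity in \eqref{eq:ren} and Chebyshev's integral inequality yield
$$I(t)\kappa(t)\leq1\leq\frac{I(t)}t\int_0^t\kappa(s)\,ds.$$
Hence $I\asymp R$, and so $I^2\nu\asymp\alpha$ by \eqref{eq:kn}.

In the second identity in \eqref{eq:ren}, keep only the part where both factors $u$ have argument at most $t/3$. This gives $u(t)\geq\frac13\nu(t)I(t/3)^2\gtrsim\alpha(t)$.

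For the upper bound, split the same integral at $s=\delta t$, where $\delta\leq1/3$. For $s\leq\delta t$ we have $(u*u)(t-s)\leq2u(t/3)I(t)$. Therefore, by \eqref{eq:delta},
$$u(t)\leq\frac{2u(t/3)I(t)}t\int_0^{\delta t}s\,\nu(s)\,ds+\nu(\delta t)I(t)^2\leq C_1\sqrt\delta\,u(t/3)+C_\delta\,\alpha(t),$$
with $C_1$ independent of $\delta$. Take $A\geq3$ such that $\alpha(t/3)\leq A\alpha(t)$ for all $t$, and then $\delta$ such that $C_1\sqrt\delta\leq1/(2A)$. Iterating $k$ times, we get
$$u(t)\leq(2A)^{-k}u(3^{-k}t)+2C_\delta\,\alpha(t).$$
The first term tends to $0$ as $k\to\infty$, because $u(3^{-k}t)\leq3^kI(t)/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $g_1,g_2,g_3\geq0$ have primitives $Q_k(t)=\int_0^tg_k$. If $s_1+s_2+s_3=t$, then some $s_k$ is at least $t/3$. Moreover, the three sets on which two of the $s_l$ are less than $t/3$ are disjoint. Hence
$$\sum_{k=1}^3\Big(\inf_{[t/3,t]}g_k\Big)\prod_{l\neq k}Q_l(t/3)\leq(g_1*g_2*g_3)(t)\leq\sum_{k=1}^3\Big(\sup_{[t/3,t]}g_k\Big)\prod_{l\neq k}Q_l(t).$$
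This remains true if one or two factors are $\delta_0$, with $g_k=0$ and $Q_k=1$ for those factors. Apply it to $\mu_x*u*\mu_y$. By Lemma \ref{hit} and Proposition \ref{diag}, both sides are $\asymp J\exy$: the three terms of $J$ come from $uF_xF_y$, $If_xF_y$ and $IF_xf_y$, in this order. Now \eqref{eq:all} follows from \eqref{eq:dec} and Proposition \ref{killed}.
\end{proof}

\section{Small time estimate}\label{smallsec}
\begin{proof}[Proof of Theorem \ref{small}]
For $r\leq2\sqrt T$ we have $h_i(r)\asymp V_i(r)\asymp r$. So, for $t\leq T$,
$$\omega_i(t)\asymp1,\qquad\alpha(t)\asymp t^{-1/2},\qquad\theta_t(x)\asymp1\wedge\frac{|x|_\rho}{\sqrt t}.$$
Concavity and $h_i(r)\leq r$ give $1\geq\psi_t(x)\geq\sqrt t/V_i(|x|_\rho+\sqrt t)\approx1$. Thus $J\approx t^{-1/2}$, and
$$p(t,x,y)\asymp t^{-d_i/2}\theta_t(x)\theta_t(y)\ee+t^{-1/2}\exy.$$
This proves (ii). Now let $x,y$ lie in the same end, of dimension $n$. Since $t^{-1/2}\lesssim t^{-n/2}$, we may add $t^{-1/2}\theta_t(x)\theta_t(y)\ee$ to the right side, and Lemma \ref{merge} with $b=1$ gives the first formula in (i). If $|x|_\rho\vee|y|_\rho>1$, then $t^{-1/2}\approx t^{-n/2}$, and the same lemma gives the second.
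\end{proof}

\section{Large time estimate}\label{largesec}
Let $t\geq T$. Then $V_i(\sqrt t)\asymp t^{d_i/2}$. Since $d\geq d'$, we have $\omega_1(t)\asymp1$ and $\omega:=\omega_2(t)\asymp h_1(\sqrt t)/h_2(\sqrt t)$. For $y\in E_2\cup\{a^*\}$ put $\eta_t(y):=\theta_t(y)+\omega\psi_t(y)$. Then $\theta_t(y)\vee\omega\leq\eta_t(y)\leq1$ and $\eta_t(y)\asymp\theta_t(y)+\omega$.

\begin{Prop}\label{large}
Let $d\geq d'\geq1$ and $t\geq T$. For $x,y\in E_1$, for $x,y\in E_2$, and for $x\in E_1\cup\{a^*\}$, $y\in E_2\cup\{a^*\}$, respectively,
\begin{align}
p(t,x,y)&\asymp t^{-d/2}\e+\omega^2t^{-d'/2}\psi_t(x)\psi_t(y)\exy,\label{eq:A}\\
p(t,x,y)&\asymp t^{-d'/2}\eta_t(x)\eta_t(y)\e+t^{-d/2}\psi_t(x)\psi_t(y)\exy,\label{eq:B}\\
p(t,x,y)&\asymp\big(t^{-d/2}\psi_t(y)+\omega t^{-d'/2}\psi_t(x)\eta_t(y)\big)\e.\label{eq:C}
\end{align}
\end{Prop}
\begin{proof}
Insert $\alpha(t)\asymp t^{-d/2}+\omega^2t^{-d'/2}$ into $J$ and use $\theta_t+\psi_t=1$. This gives \eqref{eq:C}. If $x,y\in E_i$, then $|x-y|\leq|x|_\rho+|y|_\rho+2\varepsilon_i$. So \eqref{eq:all} remains true if we add $t^{-d_i/2}\theta_t(x)\theta_t(y)$ to $J$. The new $J$ is comparable to
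$$t^{-d/2}+\omega^2t^{-d'/2}\psi_t(x)\psi_t(y)\quad(i=1),\qquad t^{-d'/2}\eta_t(x)\eta_t(y)+t^{-d/2}\psi_t(x)\psi_t(y)\quad(i=2).$$
Apply Lemma \ref{merge} with $b=1$ and with $b=\eta_t(x)\eta_t(y)$, respectively.
\end{proof}

It remains to evaluate the functions in these formulas.

\begin{Lem}\label{table}
Let $t\geq T$, and let $x$ be $a^*$ or a point of an end of dimension $n$. Then the following relations hold. In the last column we assume that the end is $E_2$ and that $d\geq3$.
$$\renewcommand{\arraystretch}{1.8}
\begin{array}{c|c|c|c}
&h(\sqrt t)&\psi_t(x)&\eta_t(x)\\ \hline
n=1&=\sqrt t&\approx1&\asymp\frac{\lx}{\lx+\sqrt t}\approx\frac{\lx}{\sqrt t}\\
n=2&\asymp\log t&\approx U_t(x)\asymp\log(1+\lx)H_t(x)&\asymp\frac{\log(1+\lx)}{\log(1+t\lx)}\approx\frac{\log(1+\lx)}{\log t}\\
n\geq3&\asymp1&\approx\lx^{2-n}&\asymp1
\end{array}$$
\end{Lem}
\begin{proof}
In the three cases, $h(r)$ is a constant multiple of $r$, $\log(1+r/\varepsilon_i)$ and $1-(1+r/\varepsilon_i)^{2-n}$. This gives the first column, and shows that $\psi_t(x)$ is comparable to
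$$\frac{\sqrt t}{\lx+\sqrt t},\qquad\frac{\log(1+\sqrt t/\lx)}{\log(t+\lx)},\qquad\frac{\lx^{2-n}\sqrt t}{\lx+\sqrt t},$$
respectively. For $n=2$, compare $\psi_t(x)$, $U_t(x)$ and $\log(1+\lx)H_t(x)$. If $\lx\leq t^{1/4}$, all three are $\asymp1$. If $t^{1/4}\leq\lx\leq\sqrt t$, all three are $\asymp(1+\log(\sqrt t/\lx))/\log t$. If $\lx\geq\sqrt t$, the last two are $\asymp1/\log\lx$, and the first has the extra factor $\sqrt t/\lx\approx1$.

If $d\geq3$, then $\omega\asymp1/h_2(\sqrt t)$, and
$$\eta_t(x)\asymp\theta_t(x)+\omega\asymp\frac{1+h_2(|x|_\rho)}{h_2(|x|_\rho+\sqrt t)}.$$
Indeed, the denominator is $\asymp h_2(\sqrt t)$ when $|x|_\rho\leq\sqrt t$, and both sides are $\asymp1$ otherwise. This gives the last column.
\end{proof}

\begin{proof}[Proof of Theorems \ref{L1}--\ref{L4}]
We substitute Lemma \ref{table} into Proposition \ref{large}. The relations $\approx$ may be used in front of $\exy$, and hence in \eqref{eq:C}, where $\rho(x,y)=|x|_\rho+|y|_\rho$. In each case below $t^{-d/2}\lesssim\omega^2t^{-d'/2}$. As $\eta_t\geq\omega$, the second term of \eqref{eq:B} can therefore be dropped.

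\emph{The case $d\geq3$, $d'=1$.} Here $\omega\asymp t^{-1/2}$. Formulas \eqref{eq:B} and \eqref{eq:A} become Theorem \ref{L1}(i) and (ii). Formula \eqref{eq:C}, with $x$ and $y$ exchanged, becomes the first case of (iii). In its other two cases, $\e\asymp\exy$ by \eqref{eq:near}. They then follow from (i), where $\ly=1$ and the coefficient is $\approx\lx t^{-3/2}\geq t^{-d/2}$, and from (ii), where $\lx\asymp1$.

\emph{The case $d\geq d'\geq3$.} Here $\omega\asymp\eta_t\asymp1$, and \eqref{eq:B}, \eqref{eq:A}, \eqref{eq:C} become Theorem \ref{L4}(i), (ii), (iii).

\emph{The case $d\geq3$, $d'=2$.} Here $\omega\asymp1/\log t$, and \eqref{eq:A}, \eqref{eq:B}, \eqref{eq:C} become Theorem \ref{L3}(i), (ii), (iii).

\emph{The case $d=d'=2$.} Here $\omega\asymp\eta_t\asymp1$. So \eqref{eq:A} and \eqref{eq:B} give Theorem \ref{L2}(i), and \eqref{eq:C} gives
$$p(t,x,y)\asymp t^{-1}\big(U_t(x)+U_t(y)\big)\e.$$
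The bracket in Theorem \ref{L2}(ii) equals $U_t(x)W_t(y)+U_t(y)W_t(x)$, where
$$W_t(x):=\frac12U_t(x)+\frac{\log\lx}{\log(1+t\lx)}.$$
Both terms of $W_t(x)$ are bounded. If $\lx\leq t^{1/4}$, the first is at least $1/4$ and the second is at least $-C/\log t$. Otherwise the first is positive and the second is at least $1/6$. Hence $W_t\asymp1$ for large $T$, which proves (ii).
\end{proof}

\begin{Rem}
Theorem \ref{all} and Proposition \ref{large} also cover the case $d=2$, $d'=1$ of \cite{CL}. There $\omega\asymp(\log t)/\sqrt t$, and the second term of \eqref{eq:B} has to be kept.
\end{Rem}

\end{document}
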